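\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{Maslov numbers and exotic Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McLean's theorem that $\R^{2k}$ carries infinitely
many symplectically distinct Stein structures of finite type. It works for
all $k\geq 3$. The examples are explicit hypersurfaces in $\C^{k+1}$, and
they are told apart by the Maslov numbers of their Lagrangian submanifolds.
No Floer homology of any kind is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

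Our subject is the non-uniqueness of Stein structures on Euclidean space.
By a Stein manifold we mean a triple $(M,J,\phi)$, where $(M,J)$ is a complex
manifold and $\phi:M\to\R$ is strictly plurisubharmonic and exhausting
(proper and bounded below). It carries the symplectic form $\omega=d\theta$,
where $\theta=-d\phi\circ J$. It has finite type if $\phi$ is a Morse
function with finitely many critical points. Following \cite{McLean}, we
write $A\sim B$ if $A$ and $B$ are joined by a finite chain of Stein
manifolds in which neighbouring terms are either symplectomorphic or Stein
deformation equivalent (Definition \ref{defn:deformation}). The terms of the
chain need not be complete or of finite type.

We will prove:

\begin{theorem}\label{thm:main}
For each $k\geq 3$ there is an infinite sequence of finite type Stein
manifolds, all diffeomorphic to $\R^{2k}$, no two of which are related by
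$\sim$.
\end{theorem}

For $k\geq 4$ this is the main theorem of McLean's paper \cite{McLean}.
Before that, Seidel and Smith \cite{SS} had found one exotic example for each
even $k\geq4$. McLean forms end connected sums and counts the idempotents in
their symplectic homology. To show that the count is finite, he develops a
version of symplectic homology for Lefschetz fibrations and computes indices
of Reeb orbits on a Brieskorn sphere. Abouzaid and Seidel
\cite[Corollary 1.2]{AS} obtain infinite families of Liouville structures for
$k\geq3$ by combining his argument with a construction of their own. For
$k\geq6$ they also distinguish Liouville structures by varying the
coefficient field of symplectic cohomology. Lazarev and Sylvan \cite{LS}
give a related construction for $k\geq5$ using wrapped Fukaya categories.

Every proof of Theorem \ref{thm:main} that we know of depends on symplectic
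homology or on the wrapped Fukaya category. The one given here needs
neither, and it involves no Lefschetz fibrations, Weinstein handles or
$h$-principles. Its analytic input is the basic theory of holomorphic discs,
without any gluing theorem.

Here are the examples. Fix $k\geq3$ and an odd integer $n\geq1$. Give
$\C^{k+1}$ the coordinates $(x,y,z_1,\dots,z_{k-1})$ and put
\begin{equation}\label{eq:X}
 w:=z_1\cdots z_{k-2}\,z_{k-1}^{\,n+1},\qquad
 X_n:=\left\{\frac{(1+wx)^{n+2}-(1+wy)^2}{w}=1\right\}.
\end{equation}
The fraction is a polynomial. We will show that the hypersurfaces $X_n$ with
$2n\geq3k$, equipped with suitable plurisubharmonic functions, form a
sequence as in Theorem \ref{thm:main}.

\subsection{Sketch of the proof of the main theorem}

A closed Lagrangian is negatively monotone if its Maslov class is a negative
multiple of its area class. For a contractible Stein manifold $M$, let $m(M)$
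be the supremum of the minimal Maslov numbers of such Lagrangians. Moser's
argument shows that $m$ is an invariant of $\sim$. We prove that $m(X_n)=2n$
in two stages.

(i) The subset of $X_n$ where $|x|=3$ and $|z_1|=\dots=|z_{k-1}|=1$ is a
negatively monotone Lagrangian torus with minimal Maslov number $2n$. This is
a calculation with winding numbers, and it gives $m(X_n)\geq2n$.

(ii) The circle acts on $X_n$ by rotating $z_1$ and $z_{k-1}$ so that $w$ is
unchanged. This action has weight $n$ on a holomorphic volume form. A
negatively monotone Lagrangian $L$ with large minimal Maslov number
generically bounds no holomorphic discs, because their expected dimension is
negative. By moving $L$ around the circle and back again, we deduce that its
minimal Maslov number divides $2n$. This gives $m(X_n)\leq 2n$.

Several of the ingredients are borrowed. The idea behind (ii) is due to
Seidel \cite{Seidel:graded}: a Hamiltonian loop shifts the grading of Floer
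cohomology, and this restricts Maslov numbers. Our proof of (ii) is a
stripped-down form of the proof that the Seidel element of a loop is
invertible (\cite{Seidel:pi1}; see \cite{AkS,HLL} for loops of Lagrangians).
It uses Gromov's cobordism argument \cite{Gromov}, which Polterovich
\cite{Polterovich} applied to the Maslov class. The dimension count that
excludes discs is the one behind the semi-positivity condition of
\cite{FOOO}. If $w$ is treated as a single variable, then \eqref{eq:X} is the
equation of a contractible surface of tom Dieck and Petrie \cite{tDP}, and
our varieties are close relatives of the modifications of Kaliman and of tom
Dieck surveyed in \cite[Sections 2 and 3]{Zaidenberg}. The torus in (i) is a
relative of the linking torus of a cusp used in \cite{SS}. Monotone tori
with large Maslov number in other affine varieties were constructed by
Keating \cite{Keating}. What we add is the use of $m$ as an invariant,
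together with a family for which (i) and (ii) give the same bound.

\subsection{Notation}

\begin{enumerate}
\item $k$ is always the complex dimension.
\item Lagrangians are embedded, closed and connected.
\item If $f:L\to\C^*$ is continuous, then $[f]\in H^1(L;\Z)$ is the class
that sends a loop to the winding number of $f$ along it.
\item $\D$ is the closed unit disc and $S:=\R\times[0,1]$ is the strip, with
coordinates $(s,t)$.
\end{enumerate}

\section{Background}

\subsection{Stein manifolds}

The Liouville field $Z$ of a Stein manifold is defined by
$\omega(Z,\cdot)=\theta$. It is the gradient of $\phi$ for the K\"ahler
metric, so $d\phi(Z)>0$ away from the critical points. We use the same notion
of deformation as \cite{McLean,SS}.

\begin{defn}\label{defn:deformation}
A smooth family $(J_t,\phi_t)$, $t\in[0,1]$, of Stein structures on $M$ is a
{\bf Stein deformation} if the following hold.
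\begin{enumerate}
\item The function $(t,\zeta)\mapsto\phi_t(\zeta)$ on $[0,1]\times M$ is
proper.
\item Each point of $[0,1]$ has an interval neighbourhood $I$ for which there
are arbitrarily large numbers that are regular values of every $\phi_t$ with
$t\in I$.
\end{enumerate}
Two Stein manifolds are {\bf Stein deformation equivalent} if they are
isomorphic to the two ends of a Stein deformation.
\end{defn}

The sets $\{(t,\zeta):\phi_t(\zeta)\leq c\}$ are then compact. Indeed, for
$\zeta$ outside a compact set, $\phi_t(\zeta)$ exceeds $c$ at $t=0$ and never
equals $c$.

We identify diffeomorphism types with the following well known consequence of
the $h$-cobordism theorem.

\begin{theorem}[Ramanujam, Dimca; see \cite{CD} and
{\cite[Theorem 1.3]{Zaidenberg}}]\label{thm:RD}
A contractible smooth complex affine variety of dimension $k\geq3$ is
diffeomorphic to $\R^{2k}$.
\end{theorem}

\subsection{The Maslov class}

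Let $M$ be a contractible Stein manifold and $L\subset M$ a Lagrangian. The
symplectic bundle $TM$ has a unique trivialisation up to homotopy, so $L$ has
a Maslov class $\mu_L\in H^1(L;\Z)$. The {\bf minimal Maslov number}
$N_L\geq0$ is the generator of $\mu_L(H_1(L;\Z))\subset\Z$. If $\Omega$ is a
nowhere vanishing holomorphic $k$-form on $M$, then $\mu_L=[\alpha_L]$, where
\[
 \alpha_L:L\to S^1,\qquad
 \alpha_L(\zeta):=\frac{\Omega(e_1,\dots,e_k)^2}{|\Omega(e_1,\dots,e_k)|^2}
\]
for any basis $e_1,\dots,e_k$ of $T_\zeta L$.

\begin{defn}
$L$ is {\bf negatively monotone} if $\mu_L=-b\,[\theta|_L]$ in $H^1(L;\R)$
for some $b>0$. We let $m(M)\in\N\cup\{0,\infty\}$ be the supremum of $N_L$
over all negatively monotone $L\subset M$, with $m(M)=0$ if there are none.
\end{defn}

We need two general theorems. Their proofs are given in Sections
\ref{section:invariance} and \ref{section:circle}.

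\begin{theorem}\label{thm:invariance}
If $A$ is a contractible Stein manifold and $A\sim B$, then $m(A)=m(B)$.
\end{theorem}

\begin{theorem}\label{thm:circle}
Let $(M,J_0,\phi)$ be a contractible Stein manifold with a nowhere vanishing
holomorphic $k$-form $\Omega$. Let $g_\tau$, $\tau\in\R/\Z$, be a circle
action by biholomorphisms such that, for some $\kappa\in\Z$,
\[
 \phi\circ g_\tau=\phi,\qquad g_\tau^*\Omega=e^{2\pi i\kappa\tau}\,\Omega.
\]
If $L\subset M$ is negatively monotone and $N_L>3k$, then $N_L$ divides
$2\kappa$.
\end{theorem}

\subsection{Holomorphic discs}\label{section:discs}

We list the analytic facts that will be used. Let $J$ be an
$\omega$-compatible almost complex structure on $M$, and let
$(L_z)_{z\in\partial\D}$ be a smooth loop of Lagrangians. We consider maps
$u:\D\to M$ with
\[
 \bar\partial_Ju=\nu(z,u),\qquad u(z)\in L_z\ \text{ for }z\in\partial\D,
\]
where $\nu$ is a smooth inhomogeneous term. The graph of $u$ is a
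pseudoholomorphic disc in $\D\times M$ with a totally real boundary
condition, so the theory of \cite{Gromov} applies. Detailed accounts are in
\cite{ALP} and in \cite[Chapters 3, 4, 8 and Appendix C]{MS}. We call $u$
{\bf regular} if its linearised operator is onto. A $J$-holomorphic disc is
{\bf simple} if the points $z$ with $du(z)\neq0$ and $u^{-1}(u(z))=\{z\}$,
called injective points, form a dense open set.

\begin{enumerate}
\item[(D1)] The linearised operator has index $k+\mu(u)$, where $\mu(u)$ is
the Maslov index of the loop $T_{u(z)}L_z$. Regular solutions form manifolds
of this dimension. If $\nu=0$ and $L_z$ is independent of $z$, then constant
discs are regular.
\item[(D2)] For generic $\nu$ all solutions are regular, provided that $\nu$
may be varied freely near some point of the graph of each solution. When
$\nu=0$ and $L_z$ is independent of $z$, all simple discs are regular for
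generic $J$, provided that each has an injective point near whose image $J$
may be varied freely. The same holds for one-parameter families of problems,
with the dimension raised by one. Ends of the family that are already regular
can be kept fixed.
\item[(D3)] Take a sequence of solutions with bounded energy and with images
in a fixed compact set, for smoothly convergent data. If the first
derivatives are bounded, then a subsequence converges in $C^\infty$. If they
are not, then rescaling produces a non-constant $J$-holomorphic sphere, or a
non-constant $J$-holomorphic disc with boundary on a single $L_z$. The same
holds on $S$, with convergence on compact subsets.
\item[(D4)] A $J$-holomorphic map with finite energy and relatively compact
image extends smoothly over an interior puncture. It also extends over a
boundary puncture near which the boundary maps to a fixed Lagrangian.
\end{enumerate}

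\begin{theorem}[Lazzarini \cite{Laz1,Laz2}]\label{thm:lazzarini}
If a Lagrangian bounds a non-constant $J$-holomorphic disc, then it bounds a
simple $J$-holomorphic disc.
\end{theorem}

\section{Proof of the main theorem}

\subsection{Construction of the exotic Stein manifolds}

Let $X=X_n$ be as in \eqref{eq:X}, with $n$ odd. Write
\[
 p:=1+wx,\qquad q:=1+wy,\qquad P:=\frac{p^{n+2}-q^2}{w}-1,
\]
so that $X=P^{-1}(0)$. On $X$ we have
\begin{equation}\label{eq:pq}
 p^{n+2}-q^2=w.
\end{equation}
The functions $p$ and $q$ have no common zero on $X$, since \eqref{eq:pq}
would give $w=0$ and hence $p=1$. Now $\partial_xP=(n+2)p^{n+1}$ and
$\partial_yP=-2q$. So $X$ is smooth, and $z=(z_1,\dots,z_{k-1})$ is a
submersion on $X$. Where $q\neq0$, the functions $(x,z)$ are local
coordinates. Where $p\neq0$, the functions $(y,z)$ are. With
$dz:=dz_1\wedge\dots\wedge dz_{k-1}$, the formula
\[
 \Omega:=\frac{dx\wedge dz}{q}=\frac{2\,dy\wedge dz}{(n+2)\,p^{n+1}}
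\]
therefore defines a nowhere vanishing holomorphic $k$-form on $X$.

Let $g_\tau$ multiply $z_1$ by $e^{2\pi i(n+1)\tau}$ and $z_{k-1}$ by
$e^{-2\pi i\tau}$, and fix the other coordinates. This makes sense because
$k\geq3$. It preserves $w$, so it acts on $X$, and
\begin{equation}\label{eq:weight}
 g_\tau^*\Omega=e^{2\pi in\tau}\,\Omega.
\end{equation}

The next proof uses the fact that modifications of Kaliman's type attach a
$2$-cell (compare \cite{McLean,AKS}).

\begin{lemma}\label{lemma:contractible}
$X$ is contractible, and hence diffeomorphic to $\R^{2k}$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k-1$ let
\[
 W_j:=X\cap\{z_i=1\text{ for all }i>j\},\qquad E_j:=W_j\cap\{z_j=0\}.
\]
These are smooth because $z$ is a submersion, and $W_{k-1}=X$. We show by
induction that each $W_j$ is contractible.

On $E_j$ we have $w=0$, and the equation of $X$ becomes $(n+2)x-2y=1$. So
$E_j\cong\C^j$, and it has a tubular neighbourhood $E_j\times\D$ in $W_j$. Up
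to homotopy, $W_j$ is therefore obtained from $W_j\setminus E_j$ by attaching
a $2$-cell along a meridian of $E_j$. It is enough to show that
$W_j\setminus E_j$ has the homology of a circle and that this meridian
normally generates its fundamental group. For then $W_j$ is simply connected
and acyclic.

On $W_1$ we have $w=z_1$. By \eqref{eq:pq}, the map $(p,q)$ identifies
$W_1\setminus E_1$ with the complement in $\C^2$ of the curve
$\Gamma=\{p^{n+2}=q^2\}$. Since $n$ is odd, this complement is homotopy
equivalent to the complement of a torus knot in $S^3$. So it has the homology
of a circle, and its fundamental group is normally generated by a meridian of
$\Gamma$. A small disc transverse to $E_1$, parametrised by $z_1$, maps to a
disc through $(1,1)$ on which $p^{n+2}-q^2=z_1$. This disc is transverse to
$\Gamma$, so the meridian of $E_1$ maps to a meridian of $\Gamma$.

For $j\geq2$, let $e$ be the exponent of $z_j$ in $w$. The map
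\[
 (x,y,z_1,\dots,z_j)\longmapsto
 \big((x,y,z_1z_j^e,z_2,\dots,z_{j-1}),\,z_j\big)
\]
identifies $W_j\setminus E_j$ with $W_{j-1}\times\C^*$, which is homotopy
equivalent to a circle by induction. The meridian of $E_j$ generates its
fundamental group, because $z_j$ winds once along it.

The last assertion follows from Theorem \ref{thm:RD}.
\end{proof}

\subsection{A Lagrangian torus}

Define
\[
 T:=X\cap\{|x|=3,\ |z_1|=\dots=|z_{k-1}|=1\}.
\]
When $|x|=3$ and $|w|=1$ we have
\begin{equation}\label{eq:homotopy}
 \big|(\sigma+wx)^{n+2}-\sigma w\big|\geq2^{n+2}-1>0
 \qquad\text{for all }\sigma\in[0,1].
\end{equation}
Taking $\sigma=1$ shows that $q\neq0$ on $T$. Since $y=(q-1)/w$, the map
$(x,z)$ makes $T$ into the double cover of a product of $k$ circles on which
$q=\sqrt{(1+wx)^{n+2}-w}$ is defined. By \eqref{eq:homotopy}, the function
under the root is homotopic to $(wx)^{n+2}$ through nowhere zero functions.
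It winds an odd number of times around the $x$-circle, so the cover is
connected and $T$ is a torus. We also obtain
\begin{equation}\label{eq:q}
 2[q]=(n+2)\big([x]+[w]\big)\quad\text{in }H^1(T;\Z).
\end{equation}

We now choose the plurisubharmonic function. Let
\[
 \phi_0:=\tfrac19|x|^2+|z_1|^2+\dots+|z_{k-2}|^2+(n+3)|z_{k-1}|^2.
\]
For small $\delta>0$, the subset $B\subset X$ where $|x|$ is within $\delta$
of $3$ and each $|z_j|$ is within $\delta$ of $1$ is compact, and $q\neq0$ on
it. So $\phi_0$ is strictly plurisubharmonic along $B$. Let $\chi$ be a
smooth function of $|x|,|z_1|,\dots,|z_{k-1}|$ that vanishes near $T$ and
equals $1$ outside $B$. Set
\[
 \phi:=\phi_0+\epsilon\,\chi\,|y|^2.
\]
For small $\epsilon>0$ this is strictly plurisubharmonic along $B$. Outside
$B$ it is the restriction of a positive definite Hermitian form on
$\C^{k+1}$. Hence $(X,\phi)$ is a Stein manifold, and $\phi$ is invariant
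under $g_\tau$.

\begin{lemma}\label{lemma:torus}
$T$ is a negatively monotone Lagrangian in $(X,\phi)$, and $N_T=2n$.
\end{lemma}

\begin{proof}
Put
\[
 \eta:=[x]+[z_1]+\dots+[z_{k-2}]+(n+3)[z_{k-1}]\in H^1(T;\Z).
\]
Near $T$ we have $\phi=\phi_0$. A term $|f|^2$ of $\phi_0$ contributes
$2|f|^2\,d\arg f$ to $\theta$, so
\[
 \theta|_T=2\big(d\arg x+d\arg z_1+\dots+d\arg z_{k-2}
 +(n+3)\,d\arg z_{k-1}\big).
\]
This form is closed. Thus $T$ is Lagrangian, and $[\theta|_T]=4\pi\eta$.

On the frame of $T$ given by the angular coordinates of $x$ and the $z_j$,
the form $\Omega$ takes the value $i^k\,xz_1\cdots z_{k-1}/q$. Hence
\[
 \mu_T=2\big([x]+[z_1]+\dots+[z_{k-1}]-[q]\big).
\]
Substitute \eqref{eq:q}. The coefficients of $[x],[z_1],\dots,[z_{k-2}]$
become $2-(n+2)=-n$. The coefficient of $[z_{k-1}]$ becomes
$2-(n+2)(n+1)=-n(n+3)$. Therefore
\[
 \mu_T=-n\,\eta=-\frac{n}{4\pi}\,[\theta|_T],
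\]
and $T$ is negatively monotone. The two formulas for $\mu_T$ show that its
values are divisible by $2$ and by $n$, hence by $2n$. The circle action
preserves $T$, and on an orbit $\mu_T$ takes the value
$-n\big((n+1)-(n+3)\big)=2n$.
\end{proof}

\subsection{Distinguishing the examples}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be odd with $2n\geq3k$. Lemma \ref{lemma:torus} gives
$m(X_n,\phi)\geq2n$. By \eqref{eq:weight} and Theorem \ref{thm:circle}, every
negatively monotone $L\subset X_n$ has $N_L\leq3k$ or $N_L\mid2n$. So
\[
 m(X_n,\phi)=2n.
\]

It remains to pass to a Morse function. Outside a compact set $\phi$ is a
real polynomial, and a polynomial on a smooth real algebraic variety has only
finitely many critical values \cite[Corollary 2.8]{Milnor}. So the critical
set of $\phi$ is compact. A $C^2$-small compactly supported perturbation
turns $\phi$ into a strictly plurisubharmonic Morse function $\phi'$, which
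then has finitely many critical points. The linear interpolation between
$\phi$ and $\phi'$ is a Stein deformation, since it is constant outside a
compact set and all large values are regular.

Thus $(X_n,\phi')$ is a finite type Stein manifold. It is diffeomorphic to
$\R^{2k}$ by Lemma \ref{lemma:contractible}. By Theorem \ref{thm:invariance}
it has $m=2n$, and different values of $n$ give inequivalent manifolds.
\end{proof}

\section{Invariance under Stein deformation}\label{section:invariance}

In this section we prove Theorem \ref{thm:invariance}. The argument is the
usual combination of Moser's method with the Liouville flow (compare
\cite[Section 2]{SS}).

All manifolds in a chain from $A$ to $B$ are diffeomorphic, and so
contractible. On a contractible manifold $\mu_L$ and $[\theta|_L]$ depend
only on $\omega$ and $L$. Hence symplectomorphisms preserve $m$.

Now let $(J_t,\phi_t)$ be a Stein deformation on $M$, and let $I$ be an
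interval as in Definition \ref{defn:deformation}. It is enough to show that
\[
 m(M,\omega_{t_0})\leq m(M,\omega_{t_1})\qquad\text{for all }t_0,t_1\in I,
\]
for then $m$ is locally constant in $t$. After reversing the parameter if
necessary, we may assume that $t_0<t_1$. Let $L$ be negatively monotone for
$\omega_{t_0}$. Choose $c>\max_L\phi_{t_0}$ which is a regular value of every
$\phi_t$ with $t\in I$. For a constant $C>0$, define vector fields $V_t$ by
\[
 \omega_t(V_t,\cdot)=-\dot\theta_t-C\theta_t.
\]
So $V_t$ is the sum of $-CZ_t$ and a field that does not depend on $C$. On
the compact set $\{(t,\zeta):t_0\leq t\leq t_1,\ \phi_t(\zeta)=c\}$ we have
$d\phi_t(Z_t)>0$. Hence $\dot\phi_t+d\phi_t(V_t)<0$ on this set if $C$ is
large. Flow lines of $V_t$ that start in $\{\phi_{t_0}<c\}$ then stay in
$\{\phi_t<c\}$. They therefore exist up to time $t_1$, and define embeddings
$\psi_t:\{\phi_{t_0}<c\}\to M$.

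By Cartan's formula, $\frac{d}{dt}\psi_t^*\theta_t+C\psi_t^*\theta_t$ is
exact. Therefore $\psi_t^*\theta_t-e^{-C(t-t_0)}\theta_{t_0}$ is exact. It
follows that $\psi_t(L)$ is Lagrangian for $\omega_t$, and that its area
class is a positive multiple of that of $L$. Its Maslov class is integral and
varies continuously with $t$, so it is constant. Thus $\psi_{t_1}(L)$ is
negatively monotone and has minimal Maslov number $N_L$. \qed

\section{Circle actions and holomorphic discs}\label{section:circle}

In this section we prove Theorem \ref{thm:circle}, and we keep its notation.
In particular $N_L>3k$. Put $L_\tau:=g_\tau(L)$ for $\tau\in\R$, so that
$L_{\tau+1}=L_\tau$. Since $g_\tau$ preserves $\theta$, each $L_\tau$ is
negatively monotone with minimal Maslov number $N_L$. Also
\begin{equation}\label{eq:phase}
 \alpha_{L_\tau}\circ g_\tau=e^{4\pi i\kappa\tau}\,\alpha_L.
\end{equation}

Choose $c$ so that $U:=\{\phi<c\}$ contains $L$, and hence every $L_\tau$.
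All our almost complex structures will be $\omega$-compatible and equal to
$J_0$ outside $U$. All our inhomogeneous terms will vanish outside $U$. If $u$
is a solution on $\D$ with boundary in $U$, then $\phi\circ u$ is subharmonic
wherever it exceeds $c$. So $u$ stays in the compact set $\{\phi\leq c\}$.
There are no non-constant holomorphic spheres, because $\omega$ is exact.

\subsection{Excluding discs}

\begin{lemma}\label{lemma:nodiscs}
There is a $J$ such that, for every $\tau$, all $J$-holomorphic discs with
boundary on $L_\tau$ are constant.
\end{lemma}

\begin{proof}
A simple disc with boundary on $L_\tau$ has injective points arbitrarily
close to $\partial\D$. So it has one that maps into $U$, where $J$ may be
varied. By (D1) and (D2), for generic $J$ the pairs $(\tau,u)$, with $u$ a
simple disc on $L_\tau$ of Maslov index $\mu$, form a manifold of dimension
$k+\mu+1$. A simple disc has positive area, so $\mu\leq-N_L<-3k$ by negative
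monotonicity. The dimension is then negative, and there are no simple discs.
Theorem \ref{thm:lazzarini} finishes the proof.
\end{proof}

We fix such a $J$ from now on. Neither kind of bubble in (D3) can occur, so
an energy bound always gives a bound on first derivatives.

\subsection{Moving boundary conditions}

A {\bf datum} is a pair $(\beta,Y)$ of the following kind. The function
$\beta:\R\to\R$ is smooth, and is constant and integer valued near each of
$\pm\infty$. The term $Y(s,t,\cdot)$ is a smooth family of vector fields on
$M$, parametrised by $S$, which vanishes outside $U$ and for $|s|$ large. A
{\bf solution} for $(\beta,Y)$ is a map $u:S\to M$ with relatively compact
image and finite energy $E(u):=\int_S|\partial_su|^2+|\partial_tu|^2$, such
that
\[
 \partial_su+J\,\partial_tu=Y(s,t,u),\qquad
 u(s,0)\in L_{\beta(s)},\qquad u(s,1)\in L.
\]
By (D4), $u$ extends smoothly to $S\cup\{\pm\infty\}\cong\D$. So we are in
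the setting of Section \ref{section:discs}. Every solution maps a
neighbourhood of the boundary into $U$. Hence (D2) applies, even if $Y$ is
only varied over a prescribed interval of values of $s$.

The Maslov index $\mu(u)$ is the winding number of
\[
 A_u:\R\to S^1,\qquad
 A_u(s):=\alpha_{L_{\beta(s)}}\big(u(s,0)\big)\big/\alpha_L\big(u(s,1)\big),
\]
a function which tends to $1$ at both ends. Let $\gamma_u$ be the loop in $L$
that runs along $s\mapsto g_{-\beta(s)}(u(s,0))$ and returns along
$s\mapsto u(s,1)$. By \eqref{eq:phase},
\begin{equation}\label{eq:index}
 \mu(u)=\mu_L(\gamma_u)+2\kappa\,\big(\beta(+\infty)-\beta(-\infty)\big).
\end{equation}

Let $V$ be the vector field generating the action, and put
$C_0:=\max_L|\theta(V)|$. Since $\theta$ is invariant, Stokes' theorem gives
\[
 \int_Su^*\omega=\int_{\gamma_u}\theta
 +\int_\R\beta'(s)\,\theta(V)\big(\gamma_u(s)\big)\,ds.
\]
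Suppose that $\beta$ has compact support and $\mu(u)=0$. Then
$\mu_L(\gamma_u)=0$ by \eqref{eq:index}, so $\int_{\gamma_u}\theta=0$ by
negative monotonicity. From the identity
$|\partial_su|^2+|\partial_tu|^2=|Y|^2+2\omega(\partial_su,\partial_tu)$ we
obtain
\begin{equation}\label{eq:energy}
 E(u)\leq\int_S\max_M|Y(s,t,\cdot)|^2\,ds\,dt+2C_0\int_\R|\beta'|\,ds.
\end{equation}

\begin{lemma}\label{lemma:existence}
If $\beta$ has compact support, then $(\beta,Y)$ has a solution with
$\mu(u)=0$.
\end{lemma}

\begin{proof}
Suppose not. Join $(0,0)$ to $(\beta,Y)$ by a path of data
$(\sigma\beta,Y_\sigma)$, $\sigma\in[0,1]$, with all $Y_\sigma$ vanishing
outside one bounded range of $s$. Let $\mathcal M$ be the space of pairs
$(\sigma,u)$, where $u$ is a solution for $(\sigma\beta,Y_\sigma)$ with
$\mu(u)=0$. At $\sigma=1$ there are no such pairs. At $\sigma=0$, Lemma
\ref{lemma:nodiscs} shows that the solutions are the constant maps to $L$,
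and these are regular. By (D1) and (D2), for a generic path $\mathcal M$ is a
manifold of dimension $k+1$ with boundary $L$. It is compact by
\eqref{eq:energy} and (D3). The map $(\sigma,u)\mapsto u(0,1)$ retracts
$\mathcal M$ onto its boundary. This is impossible, since the fundamental
class of $L$ is non-zero in $H_k(L;\Z/2)$ and zero in
$H_k(\mathcal M;\Z/2)$.
\end{proof}

\subsection{Going around the circle and back}

\begin{lemma}\label{lemma:stretch}
For every integer $\ell\geq1$, the number $2\kappa\ell$ is within distance
$k$ of a multiple of $N_L$.
\end{lemma}

\begin{proof}
Choose $\beta$ with $\beta(s)=0$ for $s\leq0$ and $\beta(s)=\ell$ for
$s\geq1$. Choose generic $Y_+$ and $Y_-$, vanishing unless $0\leq s\leq1$, so
that all solutions for $(\beta,Y_+)$ and for $(-\beta,Y_-)$ are regular. By
(D1), every such solution satisfies
\begin{equation}\label{eq:lower}
 \mu(u)\geq-k.
\end{equation}

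For each integer $R\geq1$ define a datum by
\[
 \beta_R(s):=\beta(s)-\beta(s-R),\qquad
 Y_R(s,t,\cdot):=Y_+(s,t,\cdot)+Y_-(s-R,t,\cdot).
\]
The function $\beta_R$ has compact support, so Lemma \ref{lemma:existence}
provides a solution $u_R$ with $\mu(u_R)=0$. The bound \eqref{eq:energy} does
not depend on $R$. By (D3), the derivatives of $u_R$ are bounded uniformly on
$S$ and in $R$. Hence every sequence of translates of the maps $u_R$ has a
subsequence that converges in $C^\infty_{\mathrm{loc}}$ to a map of finite
energy. In particular, along a subsequence $R\to\infty$,
\[
 u_R\to u_+,\qquad u_R(\cdot+R,\cdot)\to u_-.
\]
Here $u_+$ is a solution for $(\beta,Y_+)$. Since $L_{\ell-\tau}=L_{-\tau}$,
the map $u_-$ is a solution for $(-\beta,Y_-)$.

We claim that there is a $\rho>0$ such that, for all $R$,
\begin{equation}\label{eq:neck}
 |A_{u_R}(s)-1|<1\qquad\text{whenever }|s|\geq\rho\text{ and }|s-R|\geq\rho.
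\end{equation}
If not, there are sequences $R_i$ and $s_i$, with $|s_i|\to\infty$ and
$|s_i-R_i|\to\infty$, along which the inequality fails. A subsequence of
$u_{R_i}(\cdot+s_i,\cdot)$ converges to a $J$-holomorphic strip of finite
energy with both edges on $L$. By (D4) and Lemma \ref{lemma:nodiscs}, this
strip is constant. So $A_{u_{R_i}}(s_i)\to1$ along the subsequence, which is
a contradiction.

Outside $[-\rho,\rho]$ and $[R-\rho,R+\rho]$, the function $A_{u_R}$ thus
stays in the arc $\{|A-1|\leq1\}$ of $S^1$. In the limit, $A_{u_\pm}$ stays
in this arc outside $[-\rho,\rho]$. On the two intervals, $A_{u_R}$ converges
uniformly to $A_{u_+}$ and, after translation, to $A_{u_-}$. So the winding
numbers add up: for large $R$ in our subsequence,
\[
 0=\mu(u_R)=\mu(u_+)+\mu(u_-).
\]
Together with \eqref{eq:lower}, this gives $|\mu(u_+)|\leq k$. Finally,
$\mu(u_+)\equiv2\kappa\ell$ modulo $N_L$ by \eqref{eq:index}.
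\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Consider the finite subgroup of $\R/\Z$ generated by $2\kappa/N_L$. By Lemma
\ref{lemma:stretch}, all its elements lie within distance $k/N_L<1/3$ of $0$.
A non-trivial finite subgroup of $\R/\Z$ has an element at distance at least
$1/3$ from $0$. So this subgroup is trivial, which means that $N_L$ divides
$2\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abouzaid and P.~Seidel, \emph{Altering symplectic manifolds by homologous
recombination}, arXiv:1007.3281.

\bibitem{AKS}
M.~Akagawa, N.~Kasuya and S.~Sugawara, \emph{Topology of Kaliman
modifications}, arXiv:2612.14189.

\bibitem{AkS}
M.~Akveld and D.~Salamon, \emph{Loops of Lagrangian submanifolds and
pseudoholomorphic discs}, Geom. Funct. Anal. \textbf{11} (2001), 609--650.

\bibitem{ALP}
M.~Audin, F.~Lalonde and L.~Polterovich, \emph{Symplectic rigidity:
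Lagrangian submanifolds}, in Holomorphic curves in symplectic geometry,
Progr. Math. \textbf{117}, Birkh\"auser, 1994, 271--322.

\bibitem{CD}
A.~D.~R. Choudary and A.~Dimca, \emph{Complex hypersurfaces diffeomorphic to
affine spaces}, Kodai Math. J. \textbf{17} (1994), 171--178.

\bibitem{FOOO}
K.~Fukaya, Y.-G. Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer
theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem{Gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent.
Math. \textbf{82} (1985), 307--347.

\bibitem{HLL}
S.~Hu, F.~Lalonde and R.~Leclercq, \emph{Homological Lagrangian monodromy},
Geom. Topol. \textbf{15} (2011), 1617--1650.

\bibitem{Keating}
A.~Keating, \emph{Families of monotone Lagrangians in Brieskorn--Pham
hypersurfaces}, arXiv:2002.00286.

\bibitem{LS}
O.~Lazarev and Z.~Sylvan, \emph{Prime-localized Weinstein subdomains},
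arXiv:2009.09490.

\bibitem{Laz1}
L.~Lazzarini, \emph{Existence of a somewhere injective pseudo-holomorphic
disc}, Geom. Funct. Anal. \textbf{10} (2000), 829--862.

\bibitem{Laz2}
L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed
Point Theory Appl. \textbf{9} (2011), 213--256.

\bibitem{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic
topology}, second edition, Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

\bibitem{McLean}
M.~McLean, \emph{Lefschetz fibrations and symplectic homology}, Geom. Topol.
\textbf{13} (2009), 1877--1944.

\bibitem{Milnor}
J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math.
Stud. \textbf{61}, Princeton University Press, 1968.

\bibitem{Polterovich}
L.~Polterovich, \emph{Monotone Lagrange submanifolds of linear spaces and the
Maslov class in cotangent bundles}, Math. Z. \textbf{207} (1991), 217--222.

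\bibitem{Seidel:pi1}
P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in
quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997), 1046--1095.

\bibitem{Seidel:graded}
P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France
\textbf{128} (2000), 103--149.

\bibitem{SS}
P.~Seidel and I.~Smith, \emph{The symplectic topology of Ramanujam's
surface}, Comment. Math. Helv. \textbf{80} (2005), 859--881.

\bibitem{tDP}
T.~tom Dieck and T.~Petrie, \emph{Contractible affine surfaces of Kodaira
dimension one}, Japan. J. Math. (N.S.) \textbf{16} (1990), 147--169.

\bibitem{Zaidenberg}
M.~Zaidenberg, \emph{On exotic algebraic structures on affine spaces},
arXiv:alg-geom/9506005.

\end{thebibliography}

\end{document}
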